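\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,theorem}
\newcommand{\qed}{\hbox{\rule[-2pt]{6pt}{6pt}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
{\theorembodyfont{\upshape}\newtheorem{Prop}{Proposition}}
{\theorembodyfont{\upshape}\newtheorem{lm}{Lemma}}
{\theorembodyfont{\upshape}\newtheorem{Cor}{Corollary}}

\begin{document}

\title{Exact entropy laws for black holes without symmetry in three-dimensional massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an exact entropy balance law on null hypersurfaces in Bergshoeff-Hohm-Townsend (BHT) massive gravity, with arbitrary couplings, arbitrary matter, and an optional Chern-Simons term.
No symmetry is assumed, and no expansion is made in the amplitude or in the couplings.
For the ghost-free signs of the couplings, the null energy condition then implies that the entropy of a smooth event horizon which settles down is non-decreasing, provided that its cross sections are future and outer.
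In topologically massive gravity this proviso is unnecessary.
A second entropy law, local in time, holds at finite amplitude around every stationary black hole that passes an explicit sign test.
For the static hairy black holes the test is sharp among laws that assume energy conditions only near the horizon.
Whenever it fails, we construct a transition between two vacuum black holes which obeys the weak energy condition around the horizon and lowers the Wald entropy.
\end{abstract}

\maketitle

\section{Introduction}

Wald's formula assigns an entropy to a stationary black hole in any covariant theory of gravity~\cite{wald1993}.
Whether that entropy has a non-decreasing extension to dynamical black holes is known only in special cases, the standard one being $f(R)$ gravity~\cite{jkm}.
For general theories, Wall proved a second law at linear order around a stationary black hole~\cite{wall,bsw}.
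Hollands, Wald, and Zhang found another entropy, whose growth at that order is local in time~\cite{hwz,vy}.
Hollands, Kov\'acs, and Reall reached quadratic order~\cite{hkr}, and Davies and Reall removed the expansion in the amplitude~\cite{dr}.
These last two results hold in the sense of effective field theory: the higher-derivative terms must be small, and monotonicity holds up to an error of higher order in derivatives.
For the three-dimensional Chern-Simons term, the law is known at linear order and, in the same effective sense, at quadratic order~\cite{ddk}.
The recent nonlinear results of Refs.~\cite{aps,fjzc} concern Einstein gravity.

This leaves open the regime in which the higher-derivative terms are large and the massive graviton propagates.
Three dimensions are the natural place to study it, because there the massive graviton need not be a ghost.
The basic examples are topologically massive gravity~\cite{djt} and the theory of Bergshoeff, Hohm, and Townsend (BHT)~\cite{bht,bht2,deser}.

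Maeda~\cite{maeda} found a Vaidya-type solution of BHT gravity and showed that the Wald-Kodama entropy of its outer trapping horizon grows even when the area shrinks.
That solution is circularly symmetric and conformally flat, its source is null dust, and its cosmological constant is tuned.
Maeda suggested that an entropy law holds more generally, and posed the problem of treating unspecified matter under an energy condition.
Flory and Sachs later found vacuum solutions on which the Wald-Kodama entropy decreases~\cite{fs}, so a general law has to use another entropy.

Here we address this problem on the event horizon, with no symmetry, no tuning of the couplings, and no specified matter field.
Everything follows from one identity, Proposition~\ref{balance}.
To our knowledge, the resulting entropy laws are the first with no error term and no symmetry assumption in a higher-derivative theory with a propagating massive graviton.

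Section II sets up the field equation and the geometry of a null hypersurface.
Section III proves the balance law, two entropy laws, and a converse.
Section IV discusses their scope, and two computations are placed in the appendices.
The signature is $(-,+,+)$, with $[\nabla_\rho,\nabla_\lambda]V^\mu={R^\mu}_{\nu\rho\lambda}V^\nu$ and $R_{\mu\nu}={R^\rho}_{\mu\rho\nu}$.
Spacetime is smooth and oriented.

\section{Null hypersurfaces in 2+1 massive gravity}

\subsection{Field equation}

We take the action
\begin{align}
I=\frac{1}{16\pi G}\int d^3x\sqrt{-g}\,(\sigma R-2\Lambda+\alpha K)+I_{\rm CS}+I_{\rm m},
\qquad K:=R^{\mu\nu}R_{\mu\nu}-\frac38R^2,
\end{align}
where $G>0$, $I_{\rm CS}$ is the gravitational Chern-Simons term, and $I_{\rm m}$ is the matter action.
The Schouten tensor, the Cotton tensor, its dual, and its divergence are
\begin{align}
P_{\mu\nu}&:=R_{\mu\nu}-\tfrac14Rg_{\mu\nu},&
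C_{\rho\mu\nu}&:=\nabla_\rho P_{\mu\nu}-\nabla_\mu P_{\rho\nu},\nonumber\\
C_{\mu\nu}&:=\tfrac12{\varepsilon_\mu}^{\rho\lambda}C_{\rho\lambda\nu},&
B_{\mu\nu}&:=\nabla^\rho C_{\rho\mu\nu}.
\end{align}
With $P:={P^\mu}_\mu$, the field equation is (see Appendix A)
\begin{align}
&\sigma G_{\mu\nu}+\Lambda g_{\mu\nu}+\beta C_{\mu\nu}+\alpha\left(B_{\mu\nu}-N_{\mu\nu}[P]\right)=8\pi GT_{\mu\nu},\label{eom}\\
&N_{\mu\nu}[P]:=P_{\mu\rho}{P^\rho}_\nu-PP_{\mu\nu}+\tfrac12\left(P^2-P_{\rho\lambda}P^{\rho\lambda}\right)g_{\mu\nu}.
\end{align}
The constant $\beta$ fixes the normalization of $I_{\rm CS}$.

BHT gravity has $\beta=0$, and topologically massive gravity has $\alpha=0$.
Around flat space the massive gravitons have positive energy for $\sigma=-1$ and $\alpha\ge0$~\cite{djt,bht,bht2}.
Pure BHT gravity, $\sigma=\Lambda=\beta=0$, is ghost-free for $\alpha>0$~\cite{deser}.
Reference~\cite{maeda} writes $\alpha=-1/m^2$ and treats $\sigma\in\{0,1\}$ with $\Lambda=-\sigma^2/\alpha$.

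\subsection{Adapted foliations}

Let ${\cal H}$ be a smooth null hypersurface whose cross sections, or cuts, are circles.
We label its generators by an angle $\varphi$ and write the length element of a cut as $r\,d\varphi$.
The positive function $r$ on ${\cal H}$ does not depend on the cut through a given point.
Let $\lambda$ be a future-directed affine parameter, and define
\begin{align}
\tau:=\tau_1(\varphi)\int^\lambda\frac{d\lambda}{r^2}+\tau_2(\varphi),\qquad \tau_1>0.\label{tau}
\end{align}
We call the level sets of $\tau$ an {\it adapted foliation}.
By choosing $\tau_1$ and $\tau_2$, any two disjoint cuts can be made leaves of one such foliation.
If the generators are future complete and $r$ is bounded, $\tau$ extends to $+\infty$.

The parameter $\tau$ is affine for the metric $r^{-2}g_{\mu\nu}$, in which ${\cal H}$ does not expand.
A conformal rescaling also underlies the proof for $f(R)$ gravity~\cite{jkm}.
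Ours is chosen to simplify the conformally invariant Cotton tensor.

Put $k:=\partial_\tau$ and $e:=r^{-1}\partial_\varphi$.
Let $n$ be the other null normal of the cuts, with $g(k,n)=-1$.
We orient $\varphi$ so that $k^\mu{\varepsilon_\mu}^{\rho\lambda}=k^\rho e^\lambda-e^\rho k^\lambda$.
For a function $F$ we write $\dot F:=k(F)$ and $DF:=e(F)$, and subscripts $k,n,e$ on a tensor denote contraction with the frame.
The two expansions and the twist are
\begin{align}
\theta:=g(\nabla_ek,e)=\dot r/r,\qquad \theta_n:=g(\nabla_en,e),\qquad \Omega:=-g(\nabla_ek,n).
\end{align}
Equation~(\ref{tau}) gives $\nabla_kk=2\theta k$.
Together with $[k,e]=-\theta e$, this determines the connection along ${\cal H}$:
\begin{align}
\nabla_kk&=2\theta k,&\nabla_ke&=\Omega k,&\nabla_kn&=-2\theta n+\Omega e,\nonumber\\
\nabla_ek&=\theta e+\Omega k,&\nabla_ee&=\theta_nk+\theta n,&\nabla_en&=\theta_ne-\Omega n.\label{conn}
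\end{align}
We shall use the abbreviations
\begin{align}
J:=\dot\Omega+\theta\Omega-D\theta,\qquad W:=D\Omega+\Omega^2,\qquad w:=P_{ee}-\theta\theta_n.\label{defs}
\end{align}

\subsection{Curvature on the hypersurface}

The next two lemmas do not use the field equation.

\begin{lm}\label{lm:P}
In an adapted foliation,
\begin{align}
P_{kk}&=\theta^2-\dot\theta,\label{Pkk}\\
P_{ke}&=J-(D-\Omega)\theta,\label{Pke}\\
G_{kn}=P_{ee}-P_{kn}&=\dot\theta_n+3\theta\theta_n-W.\label{cross}
\end{align}
\end{lm}
{\it Proof}.
In three dimensions,
\begin{align}
R_{\mu\nu\rho\lambda}=g_{\mu\rho}P_{\nu\lambda}+g_{\nu\lambda}P_{\mu\rho}-g_{\mu\lambda}P_{\nu\rho}-g_{\nu\rho}P_{\mu\lambda},\label{riem}
\end{align}
and $G_{\mu\nu}=P_{\mu\nu}-Pg_{\mu\nu}$ with $P=P_{ee}-2P_{kn}$.
Hence $R(k,e)k=P_{ke}k-P_{kk}e$ and $g(R(k,e)n,e)=P_{ee}-P_{kn}=G_{kn}$.
On the other hand, $R(k,e)=\nabla_k\nabla_e-\nabla_e\nabla_k+\theta\nabla_e$, so Eq.~(\ref{conn}) gives
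\begin{align}
R(k,e)k&=(\dot\theta-\theta^2)e+(\dot\Omega+2\theta\Omega-2D\theta)k,\\
g(R(k,e)n,e)&=(\dot\theta_n-\Omega^2)-(D\Omega-2\theta\theta_n)+\theta\theta_n.\label{cross2}
\end{align}
Comparing the two sets of expressions proves the lemma.
\qed

\begin{lm}\label{lm:C}
Let $X:=C_{kee}$ and $Z:=C_{kek}=C_{kk}$. In an adapted foliation,
\begin{align}
X&=\dot w+2\theta w+D^2\theta-(D+\Omega)J,\label{X}\\
Z&=\dot J+\theta J,\label{Z}\\
B_{kk}&=\dot X-(D-\Omega)Z.\label{B}
\end{align}
\end{lm}
{\it Proof}.
Expanding the covariant derivatives with Eq.~(\ref{conn}), we find
\begin{align}
X&=\dot P_{ee}+\theta(P_{ee}+P_{kn})+\theta_nP_{kk}-(D+\Omega)P_{ke},\label{X0}\\
Z&=\dot P_{ke}-(D-\Omega)P_{kk}.\label{Z0}
\end{align}
By Eqs.~(\ref{Pkk}) and (\ref{cross}), the first three terms of Eq.~(\ref{X0}) add up to $\dot w+2\theta w+\theta W$.
Equation~(\ref{X}) then follows from Eq.~(\ref{Pke}) and $(D+\Omega)(D-\Omega)\theta=D^2\theta-W\theta$.

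Next, use $(D\theta)^{\displaystyle\cdot}=D\dot\theta-\theta D\theta$ and $\dot\Omega=J+(D-\Omega)\theta$ in the derivative of Eq.~(\ref{Pke}):
\begin{align}
\dot P_{ke}=\dot J-(D-\Omega)\dot\theta+\theta D\theta+\theta\dot\Omega
=\dot J+\theta J+(D-\Omega)(\theta^2-\dot\theta).
\end{align}
With Eqs.~(\ref{Pkk}) and (\ref{Z0}), this proves Eq.~(\ref{Z}).

Finally, $C_{\rho\mu\nu}$ is antisymmetric in its first two indices, and it is traceless by the Bianchi identity.
Therefore $C_{nkk}=-X$ and $B_{kk}=(\nabla_eC)_{ekk}-(\nabla_kC)_{nkk}$.
Equation~(\ref{conn}) gives
\begin{align}
(\nabla_eC)_{ekk}=-DZ+2\theta X+2\Omega Z,\qquad(\nabla_kC)_{nkk}=-\dot X+2\theta X+\Omega Z,
\end{align}
whose difference is Eq.~(\ref{B}).
\qed

\section{The entropy laws}

We write $\av{F}:=\oint F\,r\,d\varphi$ for the integral over a cut, and assign to the cut the entropy
\begin{align}
S:=\frac{1}{4G}\av{\sigma-\beta\Omega-\alpha\left(P_{ee}-\theta\theta_n\right)}.\label{S}
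\end{align}
This functional is known.
For $\beta=0$ it is the holographic entropy of Refs.~\cite{fps,dong}, which is the one selected by the linearized second law~\cite{bsw,wall}.
The $\beta$ term is the Chern-Simons entropy~\cite{tachikawa,cdip}.
On a Killing horizon, $S$ is the Wald entropy plus this Chern-Simons term.
A rescaling of $k$ leaves $\theta\theta_n$ unchanged and shifts $\Omega$ by a total derivative, so $S$ depends only on the cut.

\subsection{Balance law}

Define
\begin{align}
\Theta&:=4G\dot S+\frac\alpha2\av{\theta_n\theta^2},\label{Theta}\\
{\cal K}&:=\frac\alpha2\left(W-G_{kn}\right)-2\sigma,\label{K}\\
{\cal F}&:=\av{8\pi GT_{kk}+2\alpha J^2+{\cal K}\theta^2}.
\end{align}

\begin{Prop}\label{balance}
({\it Balance law.})
For any $\sigma,\Lambda,\alpha,\beta$, any solution of Eq.~(\ref{eom}), and any adapted foliation of ${\cal H}$,
\begin{align}
\dot\Theta=-{\cal F}.\label{main}
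\end{align}
\end{Prop}
{\it Proof}.
Since $N_{kk}=P_{ke}^2-P_{ee}P_{kk}$, the $kk$ component of Eq.~(\ref{eom}) is
\begin{align}
8\pi GT_{kk}=\sigma P_{kk}+\beta Z+\alpha U,\qquad U:=B_{kk}+P_{ee}P_{kk}-P_{ke}^2.\label{kk}
\end{align}
We integrate this over a cut.
For any $F$ we have $\av{DF}=0$ and $\partial_\tau\av{F}=\langle\dot F+\theta F\rangle$, and consequently
\begin{align}
\av{(DF)^{\displaystyle\cdot}}=\av{FD\theta},\qquad
\partial_\tau^2\av{F}=\av{\ddot F+2\theta\dot F+(\dot\theta+\theta^2)F}.\label{rules}
\end{align}
For the first two terms of Eq.~(\ref{kk}), Eqs.~(\ref{Pkk}), (\ref{Z}), and (\ref{defs}) give
\begin{align}
\av{P_{kk}}=-\partial_\tau^2\av{1}+2\av{\theta^2},\qquad\av{Z}=\partial_\tau\av{J}=\partial_\tau^2\av{\Omega}.\label{first}
\end{align}
For the third, Lemma~\ref{lm:C} and Eq.~(\ref{rules}) give
\begin{align}
\av{B_{kk}}&=\av{\ddot w+2\theta\dot w+2\dot\theta w+(D\theta)^2-JD\theta-\dot\Omega J+\theta\Omega J}\nonumber\\
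&=\av{\ddot w+2\theta\dot w+2\dot\theta w+(D\theta)^2-J^2-2J(D-\Omega)\theta},
\end{align}
while Lemma~\ref{lm:P} gives
\begin{align}
P_{ee}P_{kk}-P_{ke}^2=(w+\theta\theta_n)(\theta^2-\dot\theta)-J^2+2J(D-\Omega)\theta-\left[(D-\Omega)\theta\right]^2.
\end{align}
In the sum, the terms linear in $J$ cancel, and the terms in $w$ form $\partial_\tau^2\av{w}$.
The gradient terms reduce to
\begin{align}
\av{(D\theta)^2-[(D-\Omega)\theta]^2}=\av{\Omega D(\theta^2)-\Omega^2\theta^2}=-\av{W\theta^2}.
\end{align}
For the remaining term we use Eq.~(\ref{cross}):
\begin{align}
\partial_\tau\av{\theta_n\theta^2}=-2\av{\theta\theta_n(\theta^2-\dot\theta)}+\av{(G_{kn}+W)\theta^2}.
\end{align}
Altogether,
\begin{align}
\av{U}=\partial_\tau^2\av{w}-\frac12\partial_\tau\av{\theta_n\theta^2}-2\av{J^2}-\frac12\av{(W-G_{kn})\theta^2}.\label{third}
\end{align}
Substituting Eqs.~(\ref{first}) and (\ref{third}) into the integral of Eq.~(\ref{kk}) yields Eq.~(\ref{main}).
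\qed

\bigskip

In the affine-parameter approach, a spatial divergence fails to drop out beyond quadratic order because it is integrated against the length element of a different cut~\cite{dr}.
In Eq.~(\ref{main}) every term is integrated on its own cut, so this difficulty does not arise.

\subsection{Entropy law on the event horizon}

We say that ${\cal H}$ {\it settles down} in an adapted foliation if $\tau$ extends to $+\infty$ and, in that limit, $S$ stays bounded and $\alpha\av{\theta_n\theta^2}\to0$.
This replaces the usual assumption of a stationary final state.

\begin{Prop}\label{second}
({\it Entropy law.})
Let $\alpha\ge0$, and let ${\cal H}$ settle down.
Suppose that $T_{kk}\ge0$, $\alpha\theta_n\le0$, and ${\cal K}\ge0$ on ${\cal H}$.
Then
\begin{align}
4G\,\dot S(\tau)=\frac\alpha2\av{|\theta_n|\theta^2}+\int_\tau^\infty{\cal F}\,d\tau'\ \ge\ 0.\label{rate}
\end{align}
\end{Prop}
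{\it Proof}.
The hypotheses give ${\cal F}\ge0$.
By Proposition~\ref{balance}, $\Theta$ decreases to a limit $\Theta_\infty\ge-\infty$.
By Eq.~(\ref{Theta}), $4G\dot S$ has the same limit, and this limit vanishes because $S$ is bounded.
Hence $\Theta(\tau)=\int_\tau^\infty{\cal F}d\tau'$, which is Eq.~(\ref{rate}).
\qed

\bigskip

The condition on ${\cal K}$ has a geometric meaning.
Move a cut along the affinely parametrized null geodesics tangent to $n$, keeping $g(k,n)=-1$.
Equation~(\ref{cross2}) applies to this motion with $k\leftrightarrow n$ and $\Omega\to-\Omega$, and without the term $2\theta\theta_n$, which came from $\nabla_kk$.
Thus
\begin{align}
Y:=-\left[n(\theta)+\theta_n\theta\right]=D\Omega-\Omega^2-G_{kn},\qquad{\cal K}=\frac\alpha2Y+\alpha\Omega^2-2\sigma.\label{Y}
\end{align}
We call a cut {\it future} if $\theta_n\le0$ and {\it outer} if $Y\ge0$.
The second condition says that $\theta\,r\,d\varphi$ does not increase when the cut is pushed inward.
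Where $\theta=0$, these are the non-strict forms of Hayward's conditions~\cite{hayward}, by which Ref.~\cite{maeda} defines a black hole.
For a non-rotating circularly symmetric horizon, $rY$ is the dynamical surface gravity.
Equation~(\ref{Y}) and Proposition~\ref{second} give the following.

\begin{Cor}\label{ghostfree}
({\it Ghost-free signs.})
Let $\sigma\le0$, with $\beta$ and $\Lambda$ arbitrary.
Suppose that ${\cal H}$ settles down and that $T_{kk}\ge0$ on it.

(i) If $\alpha>0$ and the cuts are future and outer, then $S$ is non-decreasing.

(ii) If $\alpha=0$, then $S$ is non-decreasing and concave in $\tau$, with no further condition.
\end{Cor}

Nothing here requires the horizon to be close to equilibrium at finite times.
For $\sigma<0$, Eq.~(\ref{rate}) also shows that $\dot S$ vanishes on a cut only if $\theta$ and $T_{kk}$ vanish everywhere to its future.

\subsection{Entropy law local in time}

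A modified entropy needs no condition at late times, and it covers more black holes when $\sigma>0$.
For $\tau>0$, set
\begin{align}
S_{\rm dyn}:=S-\frac{\tau\,\Theta}{4G},\qquad{\cal Q}:={\cal K}-\frac{\alpha\theta_n}{2\tau}.
\end{align}
At linear order around a stationary black hole, with $\tau=0$ at the bifurcation circle, $S_{\rm dyn}$ becomes $(1-\tau\partial_\tau)S$.
It is therefore a nonlinear extension of the Hollands-Wald-Zhang entropy~\cite{hwz,vy}.
Unlike $S$, it depends on the foliation.
It equals $S$ at $\tau=0$ and on any stationary part of ${\cal H}$.

\begin{Prop}\label{local}
({\it Local entropy law.})
For all couplings,
\begin{align}
4G\,\dot S_{\rm dyn}=\tau\av{8\pi GT_{kk}+2\alpha J^2+{\cal Q}\,\theta^2}.\label{dyn}
\end{align}
In particular, for $\alpha\ge0$, $S_{\rm dyn}$ is non-decreasing on every interval of $\tau>0$ on which $T_{kk}\ge0$ and ${\cal Q}\ge0$.
\end{Prop}
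{\it Proof}.
We have $4G\dot S_{\rm dyn}=(4G\dot S-\Theta)-\tau\dot\Theta$.
Now use Eqs.~(\ref{Theta}) and (\ref{main}).
\qed

\bigskip

To see when ${\cal Q}\ge0$, consider first a bifurcate Killing horizon with $\tau=0$ on the bifurcation circle, where $\theta_n=0$.
The Killing flow rescales $\tau$ by a constant.
Hence $r$, $G_{kn}=G_0(\varphi)$, and $W=W_0(\varphi)$ are independent of $\tau$.
We associate with this black hole the function
\begin{align}
{\cal Q}_0:=-\alpha G_0-2\sigma.\label{Q0}
\end{align}

\begin{lm}\label{lm:Q}
Let ${\cal H}$ be any null hypersurface as above, with $\theta_n=0$ at $\tau=0$.
Suppose that $|G_{kn}-G_0|\le\epsilon$ and $|W-W_0|\le\epsilon$ on ${\cal H}$, and that $|r(\tau')^3/r(\tau)^3-1|\le\delta$ along each generator for $0\le\tau'\le\tau$.
Then, for all $\tau>0$,
\begin{align}
|{\cal Q}-{\cal Q}_0|\le|\alpha|\left[2\epsilon+\delta\left(\epsilon+\tfrac12|G_0+W_0|\right)\right].\label{bound}
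\end{align}
\end{lm}
{\it Proof}.
Equation~(\ref{cross}) reads $(r^3\theta_n)^{\displaystyle\cdot}=r^3(G_{kn}+W)$.
Integrating it from $\tau=0$ gives
\begin{align}
{\cal Q}=-2\sigma+\frac\alpha2(W-G_{kn})-\frac{\alpha}{2\tau}\int_0^\tau\frac{r(\tau')^3}{r(\tau)^3}\,(W+G_{kn})\,d\tau'.\label{Qint}
\end{align}
For the stationary values this equals ${\cal Q}_0$.
The second term differs from its stationary value by at most $|\alpha|\epsilon$.
The third differs by at most $\frac12|\alpha|[2\epsilon+\delta(2\epsilon+|G_0+W_0|)]$.
\qed

\bigskip

Thus, if $\alpha\ge0$ and ${\cal Q}_0>0$, the entropy law holds exactly as long as the right-hand side of Eq.~(\ref{bound}) does not exceed ${\cal Q}_0$.
This is a neighborhood of finite size, uniform in time, and the process need not be slow.
For a BTZ black hole~\cite{btz} with AdS radius $L$, rotating or not, ${\cal Q}_0=\alpha/L^2-2\sigma$.

\subsection{Hairy black holes and sharpness}

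We now specialize to the theories of Ref.~\cite{maeda}: $\beta=0$, $\sigma\in\{0,1\}$, $\alpha\ne0$, and $\Lambda=-\sigma^2/\alpha$.
Consider the metric
\begin{align}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\varphi^2,\qquad f=\frac2\alpha\left[\sigma r^2+a(v)r-y(v)\right].\label{family}
\end{align}
Let $h$ be the metric of the $(v,r)$ plane, and let a prime denote $d/dv$.
Appendix B shows that the source is
\begin{align}
8\pi G\,T_{\mu\nu}dx^\mu dx^\nu=\frac{rM'-y''}{r^2}\,dv^2+\frac{y'}{r^3}\left(2r^2d\varphi^2-h\right),\qquad M:=\frac{a^2+4\sigma y}{2\alpha}.\label{T}
\end{align}
Since $h(\xi,\xi)\le0$ for every causal vector $\xi$, the weak energy condition holds wherever
\begin{align}
y'\ge0,\qquad rM'\ge y''.\label{wec}
\end{align}
In the notation of Ref.~\cite{maeda}, $b=2a/\alpha$ and $G\mu=2y/\alpha$.
Constant $a$ and $y$ give the static hairy black holes of Refs.~\cite{bht2,ott}.
Constant $y$ alone gives Maeda's null-dust solution.

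Let $r_{\rm h}$ be an outer root of $f$, so that $\kappa:=\frac12\partial_rf|_{r_{\rm h}}>0$.
From Eq.~(\ref{Pfam}) we obtain $G_{kn}=-(a/r+2\sigma)/\alpha$ and, on the circle $r=r_{\rm h}$,
\begin{align}
\alpha\kappa=a+2\sigma r_{\rm h},\qquad M=\frac{\alpha\kappa^2}{2},\qquad S=\frac{\pi\alpha\kappa}{2G},\qquad\frac{dS}{dM}=\frac{\pi}{2G\kappa}>0.\label{static}
\end{align}
If Eq.~(\ref{wec}) holds for arbitrarily large $r$, then $M'\ge0$, and $S$ is non-decreasing along the trapping horizon $r=r_{\rm h}(v)$.
For constant $y$ this is Maeda's entropy law.

For the static black holes, Eq.~(\ref{Q0}) gives
\begin{align}
{\cal Q}_0=a/r_{\rm h}.
\end{align}
If $a>0$, Eq.~(\ref{static}) forces $\alpha>0$.
Proposition~\ref{local} and Lemma~\ref{lm:Q} then give an entropy law for general matter and without symmetry.

Maeda's transitions with $a>0$ satisfy ${\cal Q}>0$ whatever their amplitude.
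To see this, place $\tau=0$ where the event horizon meets the branch $v=-\infty$ of the initial Killing horizon.
There $\theta_n=0$, and $S$ is the initial Wald entropy.
Positive energy gives $a'\ge0$, so $P_{kk}\le0$ by Eq.~(\ref{Pfam}).
Hence $r$ is convex in the affine parameter and, being constant at late times, non-increasing.
Equation~(\ref{Qint}) with $W=0$ then yields ${\cal Q}\ge a/(2r)$.

If $a<0$, the term ${\cal Q}\theta^2$ in Eq.~(\ref{dyn}) is negative near equilibrium.
The following result shows that no other choice of entropy avoids the problem.

\begin{Prop}\label{converse}
({\it Violation for $a<0$.})
Take any static black hole~(\ref{family}) with $\kappa>0$ and $a<0$.
There is a smooth metric~(\ref{family}) which equals it for $v\le0$ and, for large $v$, equals a static vacuum black hole of strictly smaller Wald entropy.
The weak energy condition holds in a strip of fixed width in $r$ around the outgoing null hypersurface ${\cal H}$ that becomes the final Killing horizon.
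\end{Prop}
{\it Proof}.
Denote the initial values by $M_1,y_1,r_1,\kappa_1$.
By Eq.~(\ref{static}), $M$ fixes $\kappa$, and $y=\alpha\kappa r_{\rm h}-\sigma r_{\rm h}^2$.
So $\partial y/\partial r_{\rm h}=a<0$ at fixed $M$.
In a small neighborhood of $(M_1,y_1)$, both $r_{\rm h}$ and $a$ are therefore smooth functions of $(M,y)$, with $\partial r_{\rm h}/\partial y<0$.
Shrinking the neighborhood, we may assume that $f/(r-r_{\rm h})\ge\kappa_1$ for $0<|r-r_{\rm h}|\le d$, with some fixed $d>0$.

Choose $y_2>y_1$ within this neighborhood and put $r_2:=r_{\rm h}(M_1,y_2)<r_1$.
Fix radii $R_1,R_2$ with $r_2<R_2<R_1<r_1$.
Let $\eta$ be a smooth non-decreasing function with $\eta=0$ for $v\le0$ and $\eta=1$ for $v\ge1$.
For small $q>0$, set $V:=(y_2-y_1)/q>1$ and
\begin{align}
y'=q\left[\eta(v)-\eta(v-V)\right],\qquad M=M_1+q\left[\frac{\eta(v)}{R_1}-\frac{\eta(v-V)}{R_2}\right],\qquad y(0)=y_1.
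\end{align}
For $v\ge V+1$ the metric is static, with $y=y_2$ and $M=M_1-q(1/R_2-1/R_1)<M_1$.
By Eq.~(\ref{static}), its entropy is smaller than the initial one.

Moreover, $y'\ge0$ and
\begin{align}
rM'-y''=q\,\eta'(v)\left(\frac{r}{R_1}-1\right)+q\,\eta'(v-V)\left(1-\frac{r}{R_2}\right).
\end{align}
Thus Eq.~(\ref{wec}) can fail only in the two regions $\{0<v<1,\ r<R_1\}$ and $\{V<v<V+1,\ r>R_2\}$.

It remains to locate ${\cal H}$.
It is given by $r=\varrho(v)$, where $\varrho'=f/2$ and $\varrho=r_{\rm h}$ for $v\ge V+1$.
We have $|r_{\rm h}'|\le cq$ with $c>0$ independent of $q$.
Take $q$ so small that $4cq/\kappa_1<d$.
Wherever $|\varrho-r_{\rm h}|=4cq/\kappa_1$, we have $|\varrho-r_{\rm h}|'\ge2cq-cq>0$.
Integrating toward the past, we conclude that $|\varrho-r_{\rm h}|\le4cq/\kappa_1$ for all $v$.
Hence $\varrho=r_1+O(q)$ for $v\le1$ and $\varrho=r_2+O(q)$ for $v\ge V$.
For small $q$, ${\cal H}$ stays a fixed distance in $r$ from both regions.
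\qed

\bigskip

As $v\to-\infty$, the cuts of ${\cal H}$ approach those of the initial Killing horizon.
So any entropy that depends continuously on the local geometry of a cut, and equals Wald's in equilibrium, must decrease somewhere on ${\cal H}$.
Table~\ref{tab} collects the results.

\begin{table}[h]
\caption{\label{tab}Static black holes with a non-degenerate outer horizon and $b\ne0$. The second column is taken from Ref.~\cite{maeda}. The last refers to laws that assume energy conditions only near the horizon.}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Black hole & Area under null dust & ${\cal Q}_0$ & Entropy law nearby\\\hline
AdS, $b>0$ & decreases & $+$ & holds\\
pure BHT, $\alpha>0$ & decreases & $+$ & holds\\
AdS, $b<0$ & increases & $-$ & fails\\
dS & increases & $-$ & fails\\
pure BHT, $\alpha<0$ & increases & $-$ & fails\\
\hline\hline
\end{tabular}
\end{table}

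\section{Summary and discussions}

In the time $\tau$, the null-null field equation of three-dimensional massive gravity becomes an exact balance law for the entropy~(\ref{S}).
The gravitational flux consists of just two terms, $2\alpha J^2$ and ${\cal K}\theta^2$.
The cosmological constant drops out, and the Chern-Simons term changes the entropy without changing the flux.

For the ghost-free signs this gives a second law far from equilibrium, for any matter obeying the null energy condition on the horizon.
For the theories of Ref.~\cite{maeda}, it shows how far the null-dust entropy law extends.
The law extends to general matter and non-symmetric processes on exactly those branches where null dust violates the area law.
On the other branches with $b\ne0$, no entropy law follows from the weak energy condition near the horizon.

Several limitations remain.
As in Refs.~\cite{hkr,dr}, the horizon is assumed smooth, which excludes the creases formed in a merger.
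Our laws govern the total entropy of a cut and do not give a pointwise entropy current.
For $\alpha>0$, the future and outer conditions in Corollary~\ref{ghostfree} are hypotheses on the solution and the foliation; we have not derived them from initial data.
The marginal case ${\cal Q}_0=0$ is not decided.
Finally, the metrics of Proposition~\ref{converse} violate the null energy condition away from the horizon, so they do not exclude a law based on global assumptions.

\appendix

\section{Schouten form of the field equation}

The term $\alpha K$ in the action contributes $\frac\alpha2K_{\mu\nu}$ to the field equation, where~\cite{bht}
\begin{align}
K_{\mu\nu}=2\nabla^2R_{\mu\nu}-\frac12\left(\nabla_\mu\nabla_\nu R+g_{\mu\nu}\nabla^2R\right)-8R_{\mu\rho}{R^\rho}_\nu+\frac92RR_{\mu\nu}+g_{\mu\nu}\left(3R^{\rho\lambda}R_{\rho\lambda}-\frac{13}{8}R^2\right).
\end{align}
Substituting $R_{\mu\nu}=P_{\mu\nu}+Pg_{\mu\nu}$ and $R=4P$ gives
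\begin{align}
\tfrac12K_{\mu\nu}=\nabla^2P_{\mu\nu}-\nabla_\mu\nabla_\nu P-4P_{\mu\rho}{P^\rho}_\nu+PP_{\mu\nu}+\tfrac12g_{\mu\nu}\left(3P_{\rho\lambda}P^{\rho\lambda}-P^2\right).
\end{align}
Commuting derivatives with Eq.~(\ref{riem}) and using $\nabla^\rho P_{\rho\nu}=\nabla_\nu P$ gives
\begin{align}
B_{\mu\nu}=\nabla^2P_{\mu\nu}-\nabla_\mu\nabla_\nu P-3P_{\mu\rho}{P^\rho}_\nu+g_{\mu\nu}P_{\rho\lambda}P^{\rho\lambda}.
\end{align}
Hence $\frac12K_{\mu\nu}=B_{\mu\nu}-N_{\mu\nu}[P]$, and $B_{\mu\nu}$ is symmetric and traceless.

\section{Source of the metric~(\ref{family})}

Put $\tilde P_{\mu\nu}:=P_{\mu\nu}+(\sigma/\alpha)g_{\mu\nu}$.
For a constant $s$ we have $N_{\mu\nu}[P+sg]=N_{\mu\nu}[P]-sG_{\mu\nu}+s^2g_{\mu\nu}$.
With $\beta=0$ and $\Lambda=-\sigma^2/\alpha$, Eq.~(\ref{eom}) therefore becomes
\begin{align}
8\pi GT_{\mu\nu}=\alpha\left(B_{\mu\nu}-N_{\mu\nu}[\tilde P]\right).\label{eom2}
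\end{align}

Let $i,j,l$ be indices on the $(v,r)$ plane, and let a vertical bar denote the covariant derivative of $h$.
Then
\begin{align}
r_{|ij}=\tfrac12(\partial_rf)h_{ij}+\tfrac12(\partial_vf)v_{|i}v_{|j},\qquad y_{|ij}=\left(y''-\tfrac12y'\partial_rf\right)v_{|i}v_{|j}.
\end{align}
The curvature formulas for a warped product give $P_{ee}=\partial_r^2f/4-\partial_rf/(2r)$ and $P_{ij}=-r_{|ij}/r-P_{ee}h_{ij}$.
Thus
\begin{align}
\tilde P_{ee}=-\frac{a}{\alpha r},\qquad\tilde P_{ij}=-\frac{\partial_vf}{2r}v_{|i}v_{|j},\qquad-\alpha N_{\mu\nu}[\tilde P]dx^\mu dx^\nu=\frac{a\,\partial_vf}{2r^2}dv^2.\label{Pfam}
\end{align}
The independent non-zero components of the Cotton tensor are
\begin{align}
C_{iee}=\frac1r\left[(r\tilde P_{ee})_{|i}-\tilde P_{ij}r^{|j}\right]=-\frac{y_{|i}}{\alpha r^2},\qquad C_{ijl}=h_{il}C_{jee}-h_{jl}C_{iee},
\end{align}
where the second expression follows from tracelessness.
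Their divergence is $B_{jl}=r^{-1}(rC_{ijl})^{|i}+r^{-1}r_{|l}C_{jee}$, so that
\begin{align}
\alpha B_{jl}=-\frac{y_{|jl}}{r^2}-\frac{y'}{r^3}h_{jl},\qquad\alpha B_{ee}=\frac{2y'}{r^3}.
\end{align}
Inserting these into Eq.~(\ref{eom2}) and using $\frac12(a\,\partial_vf+y'\partial_rf)=rM'$ yields Eq.~(\ref{T}).

\end{document}
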